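\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\hH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\can}{\mathrm{can}}
\newcommand{\jc}{j^{\mathsf c}}

\begin{document}

\title[Cleft extensions and normal bases]{A short proof of the normal basis
characterisation of cleft extensions of Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of B\"ohm and Brzezi\'nski that an
extension by a Hopf algebroid $\hH=(\hH_L,\hH_R,S)$ is cleft precisely when it
is $\hH_R$-Galois and has a normal basis over $L$. Both implications are read
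off one factorisation. The necessary coinvariance statement is obtained by
testing a linear identity on generators, so that neither the translation map
nor the coactions on the inverse of a cleaving map have to be studied. No
flatness or purity is assumed, and the antipode need not be bijective.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Doi and Takeuchi \cite[Theorem~9]{DT}, a comodule algebra over
a bialgebra is cleft if and only if it is a Galois extension with a normal
basis. Versions for coalgebras and entwining structures can be found in
\cite{Brz} and \cite{CVW}. B\"ohm and Brzezi\'nski \cite[Theorem~3.12]{BB}
extended the theorem to Hopf algebroids, where the Galois condition refers to
one of the two constituent bialgebroids and the normal basis to the other.
B\"ohm and Vercruysse \cite{BV} treated it by the Morita theory of pure coring
extensions; Hopf algebroids not known to be pure require a modified Morita
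context (see also \cite[Section~3.6]{Bo}). Most recently, Han and Schauenburg
\cite[Theorem~3.21]{HS} proved such a characterisation for Hopf algebroids
without antipodes. Their setting calls for another definition of cleftness, by
two colinear maps and a reversible coaction, and is not considered here.

The purpose of this note is to prove the theorem of B\"ohm and Brzezi\'nski, in
its full generality, directly from the definitions. Let $B\subseteq A$ be an
extension with $\hH_R$-coaction $\varrho$. A candidate $j:H\to A$ for a
cleaving map determines two maps,
\[
\nu(b\ot_L h)=b\,j(h),\qquad J(a\ot_L h)=a\,\varrho(j(h)),
\]
and these are related to the canonical map by $J=\can\circ(A\ot_B\nu)$. We show
that $j$ is convolution invertible if and only if $J$ is bijective
(Lemma~\ref{lem:J}), and that in this case $\nu$ is bijective too
(Lemma~\ref{lem:nu}). Theorem~\ref{thm:main} follows at once.

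The crux is that $p(a)=a^{[0]}\jc(a^{[1]})$ is coinvariant, where $\jc$ is the
convolution inverse of $j$. In \cite{BB} this takes three lemmas, which
establish an additional linearity property of $\jc$ and compute the coactions
on its values by means of the antipode. Here they are replaced by the following
observation. Coinvariance of $p(a)$ is a left $A$-linear condition on
$\varrho(a)$. It is evident for $a\in j(H)$. Since $J$ is onto, the elements
$\varrho(j(h))$ generate $A\ot_R H$ as a left $A$-module, so the condition
always holds.

Several ingredients come from earlier work. For bialgebras, reading convolution
as composition of colinear maps, and factorising $J$ as above, is a known
device. We recall it from Schauenburg's survey \cite{Sch}; a related argument
is in \cite[Section~2]{Mas}, and a counterpart of Lemma~\ref{lem:J} under a
faithful flatness assumption is in \cite{HS}. The formulae for $\nu$ and its
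inverse are those of \cite{DT} and \cite{BB}. The linear identity that we test
is the one defining a bimodule of the Morita contexts in \cite{CVW} and
\cite{BV}. What we contribute is its verification on generators, and the
resulting proof for two base rings, which uses no Morita theory and none of the
cited theorems.

\medskip

\noindent{\bf Notation.} Algebras are associative and unital, over a
commutative ring $k$. The identity map of a module is denoted by the same
letter as the module. Summation is implicit in Sweedler's notation.

\section{Preliminaries}

The definitions are those of the corrected arXiv version of
\cite[Section~2]{BB}. We record the parts of them that will be used.

\subsection{Hopf algebroids}

A Hopf algebroid $\hH$ consists of a left bialgebroid
$\hH_L=(H,L,s_L,t_L,\gamma_L,\pi_L)$, a right bialgebroid
$\hH_R=(H,R,s_R,t_R,\gamma_R,\pi_R)$ and an antipode $S:H\to H$. The base
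algebras act on $H$ by
\[
l\cdot h\cdot l'=s_L(l)t_L(l')h,\qquad r\cdot h\cdot r'=h\,s_R(r')t_R(r),
\]
and either left action commutes with either right action. For these actions,
$(H,\gamma_L,\pi_L)$ is an $L$-coring and $(H,\gamma_R,\pi_R)$ is an
$R$-coring. We write $\gamma_L(h)=h_{(1)}\ot_L h_{(2)}$ and
$\gamma_R(h)=h^{(1)}\ot_R h^{(2)}$. Both coproducts and both counits are
unital. Each coproduct is $L$-$L$ and $R$-$R$ bilinear, and
\begin{equation}\label{eq:mixed}
\begin{aligned}
(H\ot_R\gamma_L)\circ\gamma_R&=(\gamma_R\ot_L H)\circ\gamma_L,\\
(H\ot_L\gamma_R)\circ\gamma_L&=(\gamma_L\ot_R H)\circ\gamma_R.
\end{aligned}
\end{equation}
Of the antipode axioms we need only
\begin{equation}\label{eq:S}
S(h\,t_R(r))=s_R(r)S(h),\qquad h^{(1)}S(h^{(2)})=s_L(\pi_L(h)).
\end{equation}
Taking $h=1$ in the second one gives $S(1)=1$.

\subsection{Comodule algebras}

A right $\hH$-comodule $M$ is a right comodule of both corings, with coactions
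\[
\varrho(m)=m^{[0]}\ot_R m^{[1]},\qquad \lambda(m)=m_{[0]}\ot_L m_{[1]}.
\]
Each coaction is required to be right $L$- and $R$-linear, and
\begin{align}
(\varrho\ot_L H)\circ\lambda&=(M\ot_R\gamma_L)\circ\varrho,\label{eq:c1}\\
(\lambda\ot_R H)\circ\varrho&=(M\ot_L\gamma_R)\circ\lambda.\label{eq:c2}
\end{align}
An $\hH$-colinear map is a comodule map for both corings. If $X$ is a right
$L$-module (resp.\ $R$-module), then $X\ot_L H$ (resp.\ $X\ot_R H$) is an
$\hH$-comodule through the actions and coproducts of its second factor.

A right $\hH$-comodule algebra is a monoid $A$ in the category of
$\hH$-comodules. Thus $A$ is an $R$-ring, with unit $\eta_R:R\to A$, and both
coactions are unital and multiplicative for the factorwise product. The right
$R$-action of the comodule $A$ is multiplication by $\eta_R(r)$; its right
$L$-action will be written $a\cdot l$. The coaction $\varrho$ satisfies
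\begin{equation}\label{eq:tak}
\begin{aligned}
\eta_R(r)a^{[0]}\ot_R a^{[1]}&=a^{[0]}\ot_R t_R(r)a^{[1]},\\
\varrho(\eta_R(r)a)&=a^{[0]}\ot_R s_R(r)a^{[1]}.
\end{aligned}
\end{equation}
These two identities say, respectively, that the product
$(a\ot_R h)\varrho(a')=aa'^{[0]}\ot_R ha'^{[1]}$ is well defined and that it
gives a map
\begin{equation}\label{eq:act}
(A\ot_R H)\ot_R A\to A\ot_R H,\qquad x\ot_R a'\mapsto x\,\varrho(a').
\end{equation}
This map is left $A$-linear, where $A$ acts on the first factor.

Put $B=\{\,b\in A\mid\varrho(b)=b\ot_R1\,\}$. The inclusion $B\subseteq A$ is
called a right {\em $\hH$-extension}. It is {\em $\hH_R$-Galois} if
\[
\can:A\ot_B A\to A\ot_R H,\qquad a\ot_B a'\mapsto a\,\varrho(a'),
\]
is bijective. The next fact is essentially \cite[Proposition~2.4]{BB}. We
include its proof, which is the only place where the antipode occurs.

\begin{lemma}\label{lem:B}
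Left multiplication by any $b\in B$ is an $\hH$-colinear map $A\to A$.
\end{lemma}

\begin{proof}
By multiplicativity, $\varrho(ba)=b\varrho(a)$. Since $\varrho$ is injective
and right $L$-linear, this also gives $b(a\cdot l)=(ba)\cdot l$. As $\lambda$
is multiplicative, it remains to show that $\lambda(b)=b\ot_L1$. By
\eqref{eq:c2}, $\lambda(b)\ot_R1=b_{[0]}\ot_L\gamma_R(b_{[1]})$. Apply
$a\ot_L h\ot_R h'\mapsto a\ot_L hS(h')$ and use \eqref{eq:S} to obtain
$\lambda(b)=b_{[0]}\ot_L s_L(\pi_L(b_{[1]}))=b\ot_L1$.
\end{proof}

\section{Cleft extensions and normal bases}

Let $B\subseteq A$ be a right $\hH$-extension. Both cleftness and the normal
basis property refer to an $L$-ring structure on $B$, that is, to an algebra
map $\eta_L:L\to B$. We fix one. Then $A$ has a second right $L$-action,
$a\mapsto a\eta_L(l)$, in general different from $a\cdot l$. We write $A_\eta$
for $A$ with this action.

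Let $j,u:H\to A$ be $k$-linear maps such that
\begin{equation}\label{eq:bilin}
j(l\cdot h\cdot r)=\eta_L(l)j(h)\eta_R(r),\qquad
u(r\cdot h\cdot l)=\eta_R(r)u(h)\eta_L(l).
\end{equation}
Their convolution products
\[
(j\diamond u)(h)=j(h^{(1)})u(h^{(2)}),\qquad
(u\diamond j)(h)=u(h_{(1)})j(h_{(2)})
\]
are $L$-$L$ and $R$-$R$ bilinear, respectively, where $L$ and $R$ act on $A$
through $\eta_L$ and $\eta_R$. One calls $u$ a {\em convolution inverse} of
$j$, and writes $u=\jc$, if
\[
j\diamond u=\eta_L\circ\pi_L\qquad\text{and}\qquad
u\diamond j=\eta_R\circ\pi_R.
\]

\begin{definition}[{\cite[Definition~3.5]{BB}}]
A {\em cleaving map} is a left $L$-linear, right $\hH$-colinear map $j:H\to A$
that has a convolution inverse. The extension $B\subseteq A$ is
{\em $\hH$-cleft} if a cleaving map exists for some choice of $\eta_L$.
\end{definition}

From now on $j$ denotes any left $L$-linear, right $\hH$-colinear map $H\to A$.
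It satisfies the first condition in \eqref{eq:bilin}. Define
\begin{align*}
\nu&:B\ot_L H\to A, & b\ot_L h&\mapsto b\,j(h),\\
J&:A_\eta\ot_L H\to A\ot_R H, &
a\ot_L h&\mapsto a\,\varrho(j(h))=a\,j(h^{(1)})\ot_R h^{(2)}.
\end{align*}
By Lemma~\ref{lem:B}, $\nu$ is left $B$-linear and $\hH$-colinear. Conversely,
every left $B$-linear, $\hH$-colinear map $\nu:B\ot_L H\to A$ arises in this
way from exactly one $j$, namely $j=\nu(1\ot_L-)$. Identifying
$A\ot_B B\ot_L H$ with $A_\eta\ot_L H$, we have
\begin{equation}\label{eq:fact}
J=\can\circ(A\ot_B\nu).
\end{equation}

\begin{lemma}\label{lem:J}
The map $j$ is a cleaving map if and only if $J$ is bijective.
\end{lemma}

\begin{proof}
For $u$ as in \eqref{eq:bilin}, define $U:A\ot_R H\to A_\eta\ot_L H$ by
$U(a\ot_R h)=a\,u(h_{(1)})\ot_L h_{(2)}$. Then
\begin{align*}
U(J(a\ot_L h))&=a\,(j\diamond u)(h_{(1)})\ot_L h_{(2)},\\
J(U(a\ot_R h))&=a\,(u\diamond j)(h^{(1)})\ot_R h^{(2)},
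\end{align*}
by the first and the second identity in \eqref{eq:mixed}, respectively. In view
of the counit axioms, $U$ is the inverse of $J$ if and only if $u$ is a
convolution inverse of $j$.

It remains to see that, if $J$ is bijective, then $J^{-1}$ is of the form $U$.
The map $J$ is left $A$-linear and, by \eqref{eq:mixed}, $\hH_L$-colinear.
Hence so is $J^{-1}$. Therefore
\[
u(h)=(A_\eta\ot_L\pi_L)\big(J^{-1}(1\ot_R h)\big)
\]
satisfies \eqref{eq:bilin}. Applying $A_\eta\ot_L\pi_L\ot_L H$ to the
colinearity condition
\[
(A_\eta\ot_L\gamma_L)\big(J^{-1}(1\ot_R h)\big)
=J^{-1}(1\ot_R h_{(1)})\ot_L h_{(2)}
\]
gives $J^{-1}(1\ot_R h)=u(h_{(1)})\ot_L h_{(2)}$. Thus $J^{-1}=U$.
\end{proof}

\begin{lemma}\label{lem:nu}
If $j$ is a cleaving map, then $\nu$ is bijective.
\end{lemma}

\begin{proof}
The map $p:A\to A_\eta$, $p(a)=a^{[0]}\jc(a^{[1]})$, is left $B$-linear and
right $L$-linear, being a composite of two such maps. By the colinearity of
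$j$,
\begin{equation}\label{eq:pj}
p\circ j=j\diamond\jc=\eta_L\circ\pi_L.
\end{equation}
To prove that $p(A)\subseteq B$, consider the left $A$-linear endomorphism $D$
of $A\ot_R H$ given by
\[
D(a\ot_R h)=(a\ot_R h^{(1)})\,\varrho\big(\jc(h^{(2)})\big)-a\,\jc(h)\ot_R1.
\]
It is well defined by \eqref{eq:act} and the left $R$-linearity of $\jc$. Since
$\varrho$ is coassociative and multiplicative,
\begin{equation}\label{eq:D}
D(\varrho(a))=\varrho(a^{[0]})\,\varrho\big(\jc(a^{[1]})\big)-p(a)\ot_R1
=\varrho(p(a))-p(a)\ot_R1.
\end{equation}
For $a=j(h)$ the right hand side vanishes, by \eqref{eq:pj} and because
$\eta_L(L)\subseteq B$. So $D\circ J=0$, by left $A$-linearity. As $J$ is onto
(Lemma~\ref{lem:J}), $D=0$. Now \eqref{eq:D} says that $p(a)\in B$ for every
$a\in A$.

We may therefore regard $p$ as a right $L$-linear map $A\to B$ and put
\[
\kappa=(p\ot_L H)\circ\lambda:A\to B\ot_L H.
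\]
For all $a\in A$, $b\in B$ and $h\in H$,
\begin{align*}
\nu(\kappa(a))&=p(a_{[0]})\,j(a_{[1]})=a^{[0]}\,(\jc\diamond j)(a^{[1]})=a,\\
\kappa(\nu(b\ot_L h))&=b\,p(j(h_{(1)}))\ot_L h_{(2)}=b\ot_L h.
\end{align*}
The first line uses \eqref{eq:c1} and the counitality of $\varrho$. The second
uses the $\hH_L$-colinearity of $\nu$, the left $B$-linearity of $p$ and
\eqref{eq:pj}. Hence $\kappa=\nu^{-1}$.
\end{proof}

\begin{theorem}[B\"ohm--Brzezi\'nski]\label{thm:main}
For a right extension $B\subseteq A$ by a Hopf algebroid $\hH$, conditions
{\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item $B\subseteq A$ is $\hH$-cleft.
\item
\begin{enumerate}
\item $B\subseteq A$ is $\hH_R$-Galois, and
\item for some $L$-ring structure on $B$, there is a left $B$-linear, right
$\hH$-colinear isomorphism $A\simeq B\ot_L H$.
\end{enumerate}
\end{enumerate}
The same $L$-ring structure serves in both conditions.
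\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) For a cleaving map $j$, both $J$ and $\nu$ are bijective,
by Lemmas~\ref{lem:J} and~\ref{lem:nu}. The bijectivity of $\nu$ is (b), and
(a) follows from \eqref{eq:fact}.

(2) $\Rightarrow$ (1) Let $\nu:B\ot_L H\to A$ be an isomorphism as in (b), and
put $j=\nu(1\ot_L-)$. By (a) and \eqref{eq:fact}, $J$ is bijective. By
Lemma~\ref{lem:J}, $j$ is a cleaving map.
\end{proof}

The proof also identifies all cleaving maps, and it recovers the inverse of the
canonical map without further calculation.

\begin{corollary}
Let $B\subseteq A$ be $\hH_R$-Galois and fix $\eta_L$. Then $j\mapsto\nu$ is a
bijection from the cleaving maps to the left $B$-linear, right $\hH$-colinear
isomorphisms $B\ot_L H\to A$. For any cleaving map $j$,
\[
\can^{-1}(a\ot_R h)=a\,\jc(h_{(1)})\ot_B j(h_{(2)}).
\]
\end{corollary}

\begin{proof}
The first claim was shown in the proof of Theorem~\ref{thm:main}. The second is
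the equality $\can^{-1}=(A\ot_B\nu)\circ J^{-1}$, with $J^{-1}$ as in the proof
of Lemma~\ref{lem:J}.
\end{proof}

\begin{remark}
The antipode served only to show that $\lambda(b)=b\ot_L1$ for $b\in B$.
Consequently, Theorem~\ref{thm:main} holds for a pair of bialgebroids that
satisfies the axioms of a Hopf algebroid not involving $S$, and for any
comodule algebra whose $\hH_R$-coinvariants are also $\hH_L$-coinvariant. For a
bialgebra, with $L=R=k$ and $\lambda=\varrho$, this is the theorem of Doi and
Takeuchi.
\end{remark}

\end{document}
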